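# A short proof of the codegree threshold for 3-graphs with independent neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Falgas-Ravry, Marchant, Pikhurko and Vaughan determined the largest minimum codegree of an $n$-vertex $F_{3,2}$-free 3-graph for all large $n$. Their proof rests on a computer-generated flag algebra certificate and an induced hypergraph removal lemma. We give a short proof by hand whose only outside ingredient is Turán's theorem for graphs. It also yields their stability theorem and their description of the extremal 3-graphs.

## 1. Introduction

In a 3-graph $G=(V,E)$, the *neighbourhood* of a pair $xy$ is $N(xy)=\{z: xyz\in E\}$. The *minimum codegree* $\delta=\delta(G)$ is the least size of a neighbourhood. A set is *independent* if it contains no edge. The 3-graph $F_{3,2}$ has edges $abc,abd,abe,cde$, so $G$ is $F_{3,2}$-free exactly when all its neighbourhoods are independent. Let $\operatorname{coex}(n,F_{3,2})$ be the largest minimum codegree of such a 3-graph on $n$ vertices.

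**Theorem 1** (Falgas-Ravry, Marchant, Pikhurko and Vaughan [2]). *For all sufficiently large $n$,*
$$
\operatorname{coex}(n,F_{3,2})=\begin{cases}\lfloor n/3\rfloor-1&\text{if } n\equiv1\pmod 3,\\ \lfloor n/3\rfloor&\text{otherwise.}\end{cases}
$$

**Previous work.** The asymptotic value $n/3+o(n)$ was conjectured by Bohman, Frieze, Mubayi and Pikhurko [1] and proved combinatorially by Marchant [3]. The only proof of the exact result that I know is the one in [2]. It starts from a flag algebra computation over 426 six-vertex 3-graphs, whose certificate must be checked by computer. An induced removal lemma and a bound on the Turán density of $K_4^-$ then give a stability theorem. Finally, an analysis of the vertex links turns approximate structure into exact structure.

**What is new.** We obtain the exact structure directly. The proof uses no computation, removal lemma, supersaturation or prior stability theorem, and it does not assume the asymptotic result.

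Call a partition $V=W_0\cup W_1\cup W_2$, with indices modulo 3, *cyclic* if:

- **(P1)** $N(uv)\subseteq W_{i+1}$ for all distinct $u,v\in W_i$;
- **(P2)** whenever $u\in W_i$, $v\in W_{i+1}$ and $|N(uv)\cap W_{i+2}|\ge2$, we have $N(uv)\subseteq W_{i+2}$.

**Theorem 2.** *There are $\varepsilon>0$ and $n_0$ such that a 3-graph with $n\ge n_0$ vertices and $\delta\ge(1/3-\varepsilon)n$ is $F_{3,2}$-free if and only if it has a cyclic partition.*

The idea is to find one large set whose pairs all have nearly the same neighbourhood. That neighbourhood turns out to inherit the same property, and iterating produces the three parts.

Section 2 deduces Theorem 1, and Section 3 proves Theorem 2. The appendix, which is not needed for either theorem, derives stability and the extremal configurations.

**Borrowed ideas.** The construction and the count in Section 2 come from [2, §4.2]. Property (P1) is derived from stability in [2, §4.1]. Lemma 3 reworks Marchant's weighted counts for stars and for $K_4$ [2, §2.3]. He used these counts to reach a contradiction above codegree density $1/3$, whereas we use them at density $1/3$ to locate neighbourhoods. All of these ingredients are proved below.

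We use two standard forms of Turán's theorem [4]. A triangle-free graph on five vertices has at most six edges. A graph on $s$ vertices that misses at most a fraction $\theta$ of all pairs has a clique on at least $1/(\theta+1/s)$ vertices.

## 2. Theorem 2 implies Theorem 1

Under (P1), every edge either has two vertices in some $W_i$ and one in $W_{i+1}$, or is *transversal*, meaning that it meets all three parts. Moreover,
$$
\text{if (P1) holds and } \delta\ge2,\text{ then every part has at least }\delta\text{ vertices.}\tag{1}
$$
Indeed, some part contains a pair, so the next part has at least $\delta$ vertices, and so on around the cycle.

If (P2) also holds, then every neighbourhood lies in a set of the form $W_i$ or $W_i\cup\{w\}$ with $w\in W_{i+2}$. These sets are independent. This proves the "if" part of Theorem 2, for all $n$ and $\delta$.

**Lower bound.** Let $W_i=\{i\}\times\mathbb Z_m$. Take all triples with two vertices in $W_i$ and one in $W_{i+1}$, and all triples $\{(0,x),(1,y),(2,z)\}$ with $x+y+z=0$. The partition is cyclic and every neighbourhood has size $m$. This handles $n=3m$. Deleting one vertex gives $n=3m-1$ and $\delta\ge m-1$. Deleting two gives $n=3m-2$ and $\delta\ge m-2$.

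**Upper bound.** Let $n$ be large and let $G$ be $F_{3,2}$-free with $\delta\ge m=\lfloor n/3\rfloor$. By Theorem 2 and (1), $\delta=m$. It remains to exclude $n=3m+1$.

In that case, name the parts $A,B,C$ in cyclic order so that their sizes are $m,m,m+1$. By (P1), every pair in $A$ has neighbourhood $B$, and every pair in $C$ has neighbourhood $A$. For $b\in B$ and $c\in C$ we have $N(bc)\subseteq A\cup(B\setminus\{b\})$, so $bc$ lies in a transversal edge. Hence there are at least $m(m+1)>|A||B|$ transversal edges, and two of them have the form $abc,abc'$ with $a\in A$, $b\in B$. For any $a'\in A\setminus\{a\}$, the set $N(ab)$ then contains the edge $a'cc'$, a contradiction. ∎

## 3. Proof of Theorem 2

If the "only if" part fails, there is a sequence of $F_{3,2}$-free 3-graphs $G$ with $n\to\infty$ and $\delta\ge n/3-o(n)$, none of which has a cyclic partition. We construct such a partition for every sufficiently large member of the sequence.

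All asymptotic notation refers to this sequence and is uniform over the vertices and pairs concerned. Write $A\approx B$ if $|A\triangle B|=o(n)$. Put $d=\min(\delta,\lfloor n/3\rfloor)$. Every neighbourhood has at least $d$ vertices, and $0\le n-3d=o(n)$.

The *link* $L_x$ is the graph of pairs $yz$ with $xyz\in E$, and $K_4$ is the complete 3-graph on four vertices. We often use the following trivial fact:
$$
\text{if a pair } e \text{ lies in an independent set } I,\text{ then } N(e)\cap I=\emptyset.\tag{2}
$$

### 3.1. Stars

A vertex $x$ is a *centre* of a set $Y$ if $Y$ is a clique in $L_x$. Given such $x$ and $Y$, with $k=|Y|\ge3$, define for each vertex $z$
$$
p(z)=|\{y\in Y:xyz\in E\}|,\qquad q(z)=|\{yy'\subseteq Y:yy'z\in E\}|,
$$
and put
$$
R(x,Y)=\{z:\ p(z)\le1,\ q(z)=0\}.
$$
Let $f(x,Y)$ count the vertices $z\notin Y$ for which $x$ is a centre of $Y\cup\{z\}$. If $k=3$, let $g(x,Y)$ count the vertices that form a $K_4$ with $x$ and two vertices of $Y$. If $k\ge4$, put $g(x,Y)=0$.

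**Lemma 3.**

(a) *If $x'$ is another centre of $Y$, then $N(xx')\subseteq R(x,Y)$.*

(b) $\displaystyle |R(x,Y)|\le d+2(n-3d)+\frac{f(x,Y)+g(x,Y)}{k-2}$.

(c) *If $\{a,b,u,v\}$ spans a $K_4$, then $R(u,\{a,b,v\})$ or $R(v,\{a,b,u\})$ has size at most $n-2d$.*

*Proof.* (a) Let $z\in N(xx')$ and let $y,y'\in Y$ be distinct. If $yy'z$ is an edge, then $N(yy')$ contains the edge $xx'z$. If $xyz$ and $xy'z$ are edges, then $N(xz)$ contains the edge $x'yy'$. Both are impossible.

(b) First consider a vertex $z$ with $p(z),q(z)\ge1$. Every vertex $y$ counted by $p(z)$ lies in every pair $y'y''$ counted by $q(z)$, since otherwise $N(xy)$ contains the edge $y'y''z$. Also, $q(z)$ cannot count two pairs $yy',yy''$ through such a $y$, since then $N(yz)$ contains the edge $xy'y''$. So $q(z)=1$ and $p(z)\le2$. If $p(z)=2$, then $z$ forms a $K_4$ with $x$ and two vertices of $Y$.

Now give every vertex $z$ the weight $p(z)+2q(z)/k$. The total weight is at least $kd+(k-1)d$. A vertex with $p(z)=0$ has weight at most $k-1$. So does a vertex with $q(z)=0$, unless it is counted by $f$. By the previous paragraph, so does any other vertex, unless it is counted by $g$. The exceptions have weight at most $k$, and the vertices of $R=R(x,Y)$ have weight at most 1. Therefore
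$$
(2k-1)d\le(k-1)n-(k-2)|R|+f+g.
$$
This rearranges to $(k-2)(|R|-d)\le(k-1)(n-3d)+f+g$, which gives (b).

(c) By (2), $N(au)\cap N(bv)=N(bu)\cap N(av)=\emptyset$. Together with the definition of $R$, this shows that the three sets
$$
R(u,\{a,b,v\}),\qquad N(av)\cup N(bv),\qquad N(au)\cap N(bu)
$$
are pairwise disjoint, so their sizes sum to at most $n$. Add the same inequality with $u$ and $v$ exchanged. The unions and intersections contribute $|N(au)|+|N(bu)|+|N(av)|+|N(bv)|\ge4d$. Hence the two sets $R$ have total size at most $2n-4d$. ∎

**Lemma 4.** *Some triple has at least $\sqrt n$ centres.*

*Proof.* Suppose not, and let $Z$ be any 5-set. All but at most $10\sqrt n$ vertices have a triangle-free link on $Z$, and so lie in at most six of the ten sets $N(e)$ with $e\subseteq Z$. The union of these ten sets therefore has size at least $10d/6-o(n)=5n/9-o(n)$.

Fix an independent set $I$ of size $d$. If a neighbourhood $J$ shares five vertices with $I$, take them as $Z$. Then (2) gives $|I\cup J|\le4n/9+o(n)$, so $|I\setminus J|\le n/9+o(n)$.

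Thus, in each graph $L_x[I]$, a vertex of degree at least five has at most $n/9+o(n)$ non-neighbours. So all but at most $4n$ edges of $L_x[I]$ lie in at least $n/9-o(n)$ triangles. The $n$ graphs $L_x[I]$ have at least $d\binom d2=\Omega(n^3)$ edges in total, and hence $\Omega(n^4)$ triangles in total. Some triple therefore has $\Omega(n)$ centres, a contradiction. ∎

### 3.2. Coherent sets

Write $A\to B$ if
$$
|A|\to\infty,\qquad |B|=n/3+o(n),\qquad N(e)\approx B\ \text{ for every pair } e\subseteq A.
$$
Call $A$ *coherent* if $A\to B$ for some $B$. A set $A$ with $|A|\to\infty$ is coherent provided that
$$
|N(xx')\cup N(xx'')|\le n/3+o(n)\quad\text{for all distinct }x,x',x''\in A.\tag{3}
$$
Indeed, neighbourhoods have at least $d$ vertices, so (3) gives $N(xx')\approx N(xx'')$. Two disjoint pairs can be compared through a third pair that meets both.

**Lemma 5.** *There is a coherent set.*

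*Proof.* By Lemma 3(a) and (3), it suffices to find a set $Y$ such that the number of its centres $x$ with $|R(x,Y)|\le n/3+o(n)$ tends to infinity.

Put $t=\lfloor\log\log n\rfloor$. We are done if some triple $Y$ has $t$ centres $x$ with $|R(x,Y)|\le n-2d$, so assume that none does. Then every pair $ab$ lies in at most $tn$ copies of $K_4$. Indeed, by Lemma 3(c), each copy arises by choosing a vertex $v$ and then one of fewer than $t$ centres of $\{a,b,v\}$.

Let $X(Y)$ denote the set of centres of $Y$. Among all sets $Y$ with $3\le|Y|\le t$, choose one maximising $t^{|Y|}|X(Y)|$. Put $k=|Y|$ and $X=X(Y)$. By Lemma 4, $|X|\ge\sqrt n/t^t\ge n^{1/3}$. We estimate the last term of Lemma 3(b) on average over $x\in X$.

- If $k<t$, maximality gives
$$\sum_{x\in X}f(x,Y)=\sum_{z\notin Y}|X(Y\cup\{z\})|\le n|X|/t.$$
- If $k=t$, then $f(x,Y)/(k-2)\le n/(t-2)$ for every $x$.
- The term $g$ vanishes unless $k=3$. In that case at most $3tn$ copies of $K_4$ contain a pair of $Y$, so $\sum_{x\in X}g(x,Y)=O(tn)=o(n|X|)$.

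Hence $(f+g)/(k-2)$ has average $o(n)$ on $X$. For at least half of the vertices $x\in X$ it is at most twice its average, and for these Lemma 3(b) gives $|R(x,Y)|\le n/3+o(n)$. ∎

**Lemma 6.** *If $A\to B$, then $B$ has a coherent subset $B'\approx B$.*

*Proof.* On average over $b\in B$, the link $L_b$ misses a fraction $o(1)$ of the pairs of $A$. By Markov's inequality, there are $\theta=o(1)$ and a subset $B'\approx B$ such that this fraction is at most $\theta$ for every $b\in B'$.

Take distinct $b,b',b''\in B'$. By Turán's theorem, their links have a common clique $Y\subseteq A$ with $|Y|\ge1/(3\theta+1/|A|)$, and this bound tends to infinity. By Lemma 3(a), both $N(bb')$ and $N(bb'')$ lie in $R(b,Y)$. By Lemma 3(b), with $f\le n$ and $g=0$, this set has size at most $n/3+o(n)$. So $B'$ satisfies (3). ∎

**Lemma 7.** *There are sets $V_0\to V_1\to V_2\to V_0$ whose pairwise intersections have size $o(n)$, such that every neighbourhood is $\approx V_i$ for exactly one $i$.*

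*Proof.* Lemma 5 and repeated use of Lemma 6 give $V_0\to V_1\to V_2\to V_3$, where each $V_i$ has size $n/3+o(n)$ and is $\approx$ some neighbourhood. By (2), for $i=0,1,2$,
$$
\text{an independent set with two vertices in }V_i\text{ has }o(n)\text{ vertices in }V_{i+1}.\tag{4}
$$
Applying this to a neighbourhood $\approx V_i$ gives $|V_i\cap V_{i+1}|=o(n)$.

For $i=0,1$, choose $a,a',a''\in V_i$ and $b,b'\in V_{i+1}$ independently and uniformly at random. With probability $1-o(1)$, these vertices are distinct and $aa'b$, $aa''b$, $a'a''b'$ are edges. In that case $a\notin N(bb')$, since otherwise $N(ab)$ contains the edge $a'a''b'$. As $N(bb')\approx V_{i+2}$, it follows that $|V_i\cap V_{i+2}|=o(n)$.

So $V_0,V_1,V_2$ are almost disjoint and cover all but $o(n)$ vertices. The set $V_3$ is almost disjoint from $V_1$ and $V_2$, so $V_3\approx V_0$ and $V_2\to V_0$.

Finally, of any two of $V_0,V_1,V_2$, one follows the other in cyclic order. By (4), a neighbourhood therefore has only $o(n)$ vertices in each of two of these sets. Since it has at least $d$ vertices, it is $\approx$ the third. ∎

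### 3.3. Placing every vertex

Indices are now taken modulo 3. Give a pair $e$ the *colour* $i$ if $N(e)\approx V_i$.

Fix a vertex $v$. For each $i$, let $\sigma(i)$ be a most common colour among the pairs $va$ with $a\in V_i\setminus\{v\}$. If $\sigma(i)=j$, then at least $n/10$ vertices of $V_i$ are each adjacent in $L_v$ to all but $o(n)$ vertices of $V_j$. Hence all but $o(n)$ vertices $b\in V_j$ have $|N(vb)\cap V_i|\ge n/20$, which forces $vb$ to have colour $i$. In particular, $\sigma(j)=i$.

Thus $\sigma$ is an involution of a three-element set, so it has a fixed point. Choose a fixed point $i$ and put $v$ in $W_{i+1}$. This defines a partition $V=W_0\cup W_1\cup W_2$. The previous paragraph, with $j=i$, shows that
$$
\text{if }v\in W_{i+1},\text{ then }va\text{ has colour }i\text{ for all but }o(n)\text{ vertices }a\in V_i.\tag{5}
$$
In particular, $L_v$ contains all but $o(n^2)$ pairs of $V_i$. Any set $\approx V_i$ that contains $v$ therefore contains an edge. Hence
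$$
\text{if }e\text{ has colour }i,\text{ then }N(e)\cap W_{i+1}=\emptyset.\tag{6}
$$

*Proof of (P1).* The links of any two or three vertices of $W_{i+1}$ share a pair $e\subseteq V_i$. These vertices then lie in the independent set $N(e)\approx V_{i+1}$. So $W_{i+1}$ is independent, and by (2) a pair $uv\subseteq W_{i+1}$ cannot have colour $i+1$.

Nor can $uv$ have colour $i$. Otherwise (5) gives a vertex $a\in N(uv)$ such that $ua$ has colour $i$, and then $v\in N(ua)$ contradicts (6).

So $uv$ has colour $i+2$, and $N(uv)$ misses $W_i$ by (6). It also misses the independent set $W_{i+1}$. Thus $N(uv)\subseteq W_{i+2}$, which is (P1). This is all that the upper bound in Theorem 1 uses.

*Proof of (P2).* By (1), every part contains a pair. We have just seen that a pair in $W_{j-1}$ has neighbourhood $\approx V_j$ inside $W_j$, so $W_j$ contains almost all of $V_j$.

Let $u\in W_i$ and $v\in W_{i+1}$, and let $w,w'\in N(uv)\cap W_{i+2}$ be distinct. Then $N(uv)$ misses $W_{i+1}$ by (P1), and it misses $N(ww')\approx V_i$ by (2). So $uv$ has colour $i+2$, and $N(uv)$ also misses $W_i$ by (6).

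The partition is cyclic. This completes the proofs of Theorems 2 and 1. ∎

## Appendix. Stability and the extremal 3-graphs

Given a cyclic partition, let $T$ consist of all triples with two vertices in some $W_i$ and one in $W_{i+1}$. An *$i$-pair* is a pair $uv$ with $u\in W_i$ and $v\in W_{i+1}$. It is *covered* if it lies in a transversal edge, and *heavy* if it lies in at least two. By (P2), no triple of $T$ through a heavy pair is an edge of $G$.

The first corollary is the stability theorem of [2], with a linear error bound.

**Corollary 8.** *Let $G$ be $F_{3,2}$-free with $n\ge n_0$ and $\delta\ge(1/3-\eta)n$, where $0\le\eta\le\varepsilon$. Then $G$ differs in $O(\eta n^3+n^2)$ triples from a copy of $T$ with parts as equal as possible.*

*Proof.* By (1), all parts have size between $\delta$ and $\delta+3\eta n$. By (P1), $G$ therefore misses $O(\eta n^3)$ triples of $T$. Each heavy pair lies in $\Omega(n)$ missing triples, so there are $O(\eta n^2)$ heavy pairs and $O(\eta n^3+n^2)$ transversal edges. Moving $O(\eta n+1)$ vertices balances the parts. ∎

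The second recovers the families listed in [2, §4.2].

**Corollary 9.** *Let $n$ be large and let $G$ be $F_{3,2}$-free with $\delta=\operatorname{coex}(n,F_{3,2})$. Then $G$ has a cyclic partition $A,B,C$ for which one of the following holds.*

1. *$n=3m$, and $G$ is $T$ together with the transversal triples of a Latin square of order $m$.*
2. *$n=3m+2$, and $G$ is a subgraph of a 3-graph of type 1 on $n+1$ vertices.*
3. *$n=3m+1$, the sizes are $(m,m+2,m-1)$, all pairs in $C\times A$ are covered, and no pair is heavy.*
4. *$n=3m+1$, the sizes are $(m+1,m+1,m-1)$, and all pairs in $C\times A$ are covered. The heavy pairs form a matching in $A\times B$, and each has neighbourhood $C$.*
5. *$n=3m+1$, the sizes are $(m+1,m,m)$, and there is at most one heavy $i$-pair for each $i$. If $uv$ is a heavy $i$-pair with $|W_i|=m$, then $v$ lies in a heavy $(i+1)$-pair, and every other $i$-pair $u'v$ lies in exactly one transversal edge.*

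*Proof.* Put $s_i=|W_i|-\delta\ge0$. These numbers sum to $0$, $2$ or $4$ when $n\equiv0$, $2$ or $1\pmod 3$, respectively. We make three observations.

(a) If $uv$ is a heavy $i$-pair, then $v\notin N(uu')$ for all $u'\in W_i\setminus\{u\}$. So $s_{i+1}\ge1$, and $u$ lies in at most $s_{i+1}\le4$ heavy $i$-pairs.

(b) The heavy $i$-pairs form a matching. To see this, note that any two of them have at least $\delta-4$ common neighbours $w\in W_{i+2}$. If they are $uv$ and $u'v$, then all these pairs $vw$ are heavy, contrary to (a). If they are $uv$ and $uv'$, then all these pairs $wu$ are heavy, which is the case just excluded. With (a), it follows that there is at most one heavy $i$-pair when $s_{i+1}=1$.

(c) If $uv$ is a heavy $i$-pair, then every other $i$-pair $u'v$ has at most $|W_i|-2$ neighbours in $W_i$, and hence at least $2-s_i$ in $W_{i+2}$. By (b), $s_i\ge1$. If $s_i=1$, each such $u'v$ lies in exactly one transversal edge. Then $v$ lies in at least $2\delta>|W_{i+2}|$ transversal edges, and so in a heavy $(i+1)$-pair.

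If all $s_i$ are positive, we may take $(s_A,s_B,s_C)=(2,1,1)$. By (b), each of $A\times B$ and $B\times C$ contains at most one heavy pair. By (c), every heavy pair in $C\times A$ meets a heavy pair in $A\times B$, so by (b) there is at most one of these too. Together with (c), this gives case 5.

Otherwise we may take $s_C=0$. By (a) and (c), all heavy pairs lie in $A\times B$, and there are none unless $s_A\ge2$. Each pair in $C\times A$ has at most $\delta-1$ neighbours in $C$, so it is covered. Since no pair in $B\times C$ is heavy, counting transversal edges gives $|A|\le|B|$. If also $s_A=0$, the same argument gives $|B|\le|C|$. Thus
$$
(s_A,s_B,s_C)\in\{(0,0,0),\ (1,1,0),\ (1,3,0),\ (2,2,0)\}.
$$
These give cases 1–4, respectively. In case 2, the transversal edges form an $m\times(m+1)$ Latin rectangle with rows $C$, columns $A$ and symbols $B$. Adding the missing symbol to each column completes it to a Latin square. ∎
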